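# An unconditional chain rule for the DLSS equation with nonlinear mobility, and its derivation from chemical reactions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Schlichting and Stephan derived the equation $\partial_t\rho=-D^2:(\rho^\alpha D^2\log\rho)$ from a reaction network in one space dimension. For $\alpha\neq1$, they identified the limit as a weak solution only under additional boundedness or positivity assumptions. We prove the entropy chain rule and the discrete-to-continuum limit for all $\alpha>0$ and all dimensions $d$, without these assumptions and without well-prepared data. The network relaxes from arbitrary measure data exactly when $\alpha>1-4/d$. We also prove weak–strong uniqueness for all $\alpha$, and uniqueness of weak solutions for $\alpha=1$ in every dimension.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and for $\alpha>0$, we study
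$$\partial_t\rho=-D^2:\big(\rho^\alpha D^2\log\rho\big).\tag{1}$$
The case $\alpha=1$ is the Derrida–Lebowitz–Speer–Spohn (DLSS) equation.

### 1.1 Previous results

Mielke, Schlichting and Stephan [MSS] obtained (1) for $d=1$ from the reactions $X_{n-1}+X_{n+1}\rightleftharpoons 2X_n$, extending the scheme of [MRSS] for $\alpha=1$. Their Result B gives compactness and liminf inequalities. For well-prepared data, the limit therefore satisfies an energy-dissipation inequality (EDI). Their Result C upgrades the EDI to an energy-dissipation balance (EDB) and to the weak form of (1) in three cases:

- $\alpha=1$;
- $\alpha\le2$ and $\rho$ is bounded;
- $\rho$ is bounded above and bounded away from zero.

These bounds are not established for the solutions they construct, so for $\alpha\ne1$ their results do not give existence of weak solutions. They leave the chain rule for $\alpha>2$ open even for bounded $\rho$, and they discuss $d\ge2$ only formally. I know of no later improvement for $\alpha\neq 1$.

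For $\alpha=1$, weak solutions were constructed in [JM2, GST]. Fischer [F] proved uniqueness for $d\le3$ in the class $\rho^{1/2},\rho^{1/4}\in L^2H^2$. Matthes, Savaré and Schlichting [MaSS] recently constructed a canonical contraction semigroup on convex domains in every dimension. They note that no uniqueness theory is available for the usual weak solutions when $d\ge4$.

For the second-order analogue, the porous medium equation with $\alpha\geq1$, the chain rule follows from work of Fehrman, Gess and Heydecker [FG, GH]. Heinze, Mielke and Stephan [HMS] used that work to treat the corresponding reaction network. These results do not cover (1).

### 1.2 The continuum system

Let $\mathcal P$ be the set of probability densities on $\mathbb T^d$, and let $Q=(0,T)\times\mathbb T^d$. Throughout,
$$u=\rho^{\alpha/4},\qquad w=\rho^{\alpha/2},\qquad v=\rho^\alpha,\qquad \mathcal E(\rho)=\int\eta(\rho),\quad \eta(r)=r\log r-r+1 .$$
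If $w\in H^2$, then $u\in W^{1,4}$ by Lemma 5 below, and we set
$$\Sigma=\Sigma(\rho)=-\tfrac2\alpha\big(D^2w-4\nabla u\otimes\nabla u\big),\qquad \mathcal S(\rho)=\tfrac12\int|\Sigma|^2 .$$
Otherwise $\mathcal S(\rho)=\infty$. For smooth positive $\rho$ one has $\Sigma=-wD^2\log\rho$. In general,
$$w\Sigma=-\tfrac2\alpha\big(wD^2w-\nabla w\otimes\nabla w\big)=-\tfrac1\alpha\big(D^2v-4\nabla w\otimes\nabla w\big).\tag{2}$$

We write $(\rho,j)\in\mathrm{CE}$ if $\rho(t)\in\mathcal P$ for all $t\in[0,T]$, $j\in L^1(Q;\mathbb R^{d\times d})$, and
$$\Big[\int\psi\rho\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int j:D^2\psi\qquad\text{for all }\psi\in C^\infty(\mathbb T^d),\ t_0\le t_1 .$$
Put $\mathcal R(\rho,j)=\frac12\int|j|^2/v$, with the convention $0/0=0$, and put $\mathcal D=\int_0^T(\mathcal R+\mathcal S)\,dt$. Following [MSS], we use three notions.

- **EDI:** $\mathcal E(\rho(T))+\mathcal D(\rho,j)\le\mathcal E(\rho(0))$.
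- **EDB:** $\mathcal E(\rho(t_1))+\int_{t_0}^{t_1}(\mathcal R+\mathcal S)=\mathcal E(\rho(t_0))$ for all $t_0\le t_1$.
- **Weak solution:** $w\in L^2(0,T;H^2)$ and $(\rho,w\Sigma)\in \mathrm{CE}$.

### 1.3 The reaction network

For $N\ge3$, divide $\mathbb T^d$ into cells of side $1/N$. A grid function is a function that is constant on each cell, and $\mathcal P_N$ is the set of grid functions in $\mathcal P$. Let
$$\tau_if=f(\cdot+e_i/N),\qquad \nabla_i^N=N(\tau_i-1),\qquad D_N^2=(\nabla_i^N\nabla_k^N)_{i,k}.$$
For each cell $x$ and each ordered pair $(i,k)$, consider the reaction
$$X_{x+e_i/N}+X_{x+e_k/N}\rightleftharpoons X_x+X_{x+(e_i+e_k)/N}.$$
For $c\in\mathcal P_N$, put $a_{ik}=\sqrt{\tau_ic\;\tau_kc}$ and $b_{ik}=\sqrt{c\;\tau_i\tau_kc}$. We often omit the indices. Our only assumption on the activity $\sigma$ is the following.

**(H)** The function $\sigma:[0,\infty)^2\setminus\{0\}\to(0,\infty)$ is continuous and homogeneous of degree $\alpha-2$, and $\sigma(1,1)=1$.

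Every activity admitted in [MSS] satisfies (H) after continuous extension to the axes. Expressions in $(a,b)$ of positive homogeneity are set to $0$ at the origin.

We write $(c,J)\in\mathrm{CE}_N$ if $c:[0,T]\to\mathcal P_N$ is absolutely continuous, $J$ is an integrable matrix-valued grid function, and
$$\frac d{dt}\int\psi c=\int J:D_N^2\psi\tag{3}$$
for all grid functions $\psi$. Since $D_N^2$ commutes with cell averaging, (3) then holds for smooth $\psi$ too. The **rate equation** is (3) with
$$J_{ik}=N^2\sigma(a,b)(a^2-b^2).\tag{4}$$
Let $\mathsf C^*(\xi)=4\cosh(\xi/2)-4$ and $m_{ik}=\sigma(a,b)\,ab$. Define
$$r_{ik}=\sup_{\xi\in\mathbb R}\big[J_{ik}\xi-N^4m_{ik}\mathsf C^*(\xi/N^2)\big],\qquad \Sigma^N_{ik}=2N^2\sqrt{\sigma(a,b)}\,(a-b),\tag{5}$$
$$\mathcal R_N=\int\sum_{i,k}r_{ik},\qquad \mathcal S_N=\tfrac12\int|\Sigma^N|^2,\qquad \mathcal D_N=\int_0^T(\mathcal R_N+\mathcal S_N)\,dt .$$
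For $d=1$ these are the equation and the functionals of [MSS].

### 1.4 New results

In all four theorems, $d\ge1$ and $\alpha>0$ are arbitrary unless stated otherwise.

**Theorem 1 (chain rule).** *Let $(\rho,j)\in\mathrm{CE}$ with $\mathcal D(\rho,j)<\infty$, and let $V=j/w$. Then, for all $0\le t_0\le t_1\le T$,*
$$\mathcal E(\rho(t_1))=\mathcal E(\rho(t_0))-\int_{t_0}^{t_1}\!\!\int\Sigma:V .$$
*Consequently, for any $(\rho,j)\in\mathrm{CE}$ with $\mathcal E(\rho(0))<\infty$, the following are equivalent: the EDI; the EDB; $\rho$ is a weak solution and $j=w\Sigma$.*

**Theorem 2 (discrete-to-continuum limit).** *Assume (H). Let $(c^N,J^N)\in\mathrm{CE}_N$, with $\mathcal E(c^N(0))+\mathcal D_N(c^N,J^N)$ bounded.*

*(a) There are a subsequence and $(\rho,j)\in\mathrm{CE}$ such that $c^N\to\rho$ and $J^N\rightharpoonup j$ in $L^1(Q)$. For every $t$, we have $c^N(t)\rightharpoonup\rho(t)$ in $L^1$ and*
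$$\liminf\mathcal E(c^N(t))\ge\mathcal E(\rho(t)),\qquad\liminf\int_0^t\mathcal R_N\ge\int_0^t\mathcal R,\qquad \liminf\int_0^t\mathcal S_N\ge\int_0^t\mathcal S .$$

*(b) If the $c^N$ solve the rate equation, the bound on $\mathcal D_N$ is automatic. The limit is then a weak solution, $j=w\Sigma$, and the EDB holds.*

*(c) If in addition $\mathcal E(c^N(0))\to\mathcal E(\rho(0))$, then $J^N\to j$ in $L^1(Q)$, $\Sigma^N\to\Sigma$ in $L^2(Q)$, and*
$$\sup_{t\le T}\Big(\|c^N(t)-\rho(t)\|_1+|\mathcal E(c^N(t))-\mathcal E(\rho(t))|\Big)\to0 .$$

*In particular, every $\rho_0\in\mathcal P$ of finite entropy is the initial value of a global weak solution that satisfies the EDB.*

**Theorem 3 (measure data and a sharp threshold).** *Assume (H). Put $\gamma=\alpha-1+4/d$, and let $c^N$ solve the rate equation on $[0,\infty)$.*

*(a) Let $\gamma>0$, which always holds for $d\le4$. Suppose only that $c^N(0)$ converges weakly to a probability measure $\mu_0$. Then*
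$$\mathcal E(c^N(t))\le C+\gamma^{-1}\log(1+1/t),\qquad C=C(d,\alpha,\sigma).$$
*Along a subsequence, all conclusions of Theorem 2, including those of (c), hold on every compact subinterval of $(0,\infty)$. Moreover $\rho(t)\rightharpoonup\mu_0$ as $t\downarrow0$.*

*(b) If $\gamma\le0$ and $c^N(0)=N^d\mathbf 1_{[0,1/N)^d}$, then $c^N(t)\rightharpoonup\delta_0$ for every $t\ge0$.*

The threshold is a fourth-order counterpart of the Brezis–Friedman exponent for fast diffusion [BF].

**Theorem 4 (uniqueness).** *Let $\rho$ be a weak solution with $\mathcal E(\rho(0))<\infty$.*

*(a) Let $\bar\rho$ be a smooth positive solution of unit mass on $[0,T]$. Then $\mathcal H=\int\rho\log(\rho/\bar\rho)$ satisfies $\mathcal H(t)\le e^{Ct}\mathcal H(0)$, with $C=C(d,\alpha,\bar\rho)$.*

*(b) If $\alpha=1$ and $\tilde\rho$ is another weak solution, then $\|\sqrt{\rho(t)}-\sqrt{\tilde\rho(t)}\|_2$ is nonincreasing.*

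On the torus, part (b) removes both the dimension restriction and the assumption $\rho^{1/4}\in L^2H^2$ from Fischer's theorem. Whenever Theorem 4 gives uniqueness and the initial data converge, the whole sequence in Theorem 2(b) converges. We do not prove unconditional uniqueness for $\alpha\ne1$. As in [MSS], we do not construct recovery sequences for arbitrary curves.

**The main idea.** The proof in [MSS] mollifies $\rho$ in space, and then needs convexity or pointwise bounds. We instead regularize the *mobility* $v=\rho^\alpha$ in *time*, using the exponential kernel of Landes [L]. As in the Alt–Luckhaus lemma [AL], monotonicity gives a one-sided inequality. The new estimate (10) controls the unbounded weight $\rho^\alpha$ without any Sobolev embedding.

**Notation.** We write $f_\varepsilon=f*\phi_\varepsilon$ for spatial convolution with a standard even mollifier. We fix an even cutoff $\chi\in C_c^\infty(\mathbb R;[0,1])$ that equals $1$ near $0$ and is nonincreasing on $[0,\infty)$.

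## 2. Static estimates

One-dimensional versions of the next lemma appear in [MSS]. The square-root estimate goes back to [LV].

**Lemma 5.** *(a) If $0\le w\in H^2$, then $u=\sqrt w\in W^{1,4}$ and $\Sigma=0$ a.e. on $\{w=0\}$. Moreover,*
$$\|\nabla u\|_4^4+\|D^2w\|_2^2\le C\mathcal S\le C'\|D^2w\|_2^2 .$$
*(b) For $c\in\mathcal P_N$, we have $\|\nabla^Nc^{\alpha/4}\|_4^4+\|D^2_Nc^{\alpha/2}\|_2^2\le C\mathcal S_N(c)$, with $C$ independent of $N$.*

*Proof.* (a) Let $u_\delta=\sqrt{w+\delta}$. On a.e. line parallel to $e_i$, the function $w$ lies in $H^2(\mathbb T^1)\subset C^1$. Integrating $\partial_i[(\partial_iw)^3/(w+\delta)]$ along such a line gives
$$\int(\partial_iu_\delta)^2\partial_{ii}w=\tfrac43\int(\partial_iu_\delta)^4,\qquad\text{hence}\qquad\int(\partial_iu_\delta)^4\le\tfrac9{16}\int(\partial_{ii}w)^2 .$$
Integrate over the lines and let $\delta\downarrow0$. By monotone and dominated convergence, $u\in W^{1,4}$ and both relations hold for $u$. Therefore
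$$\tfrac{\alpha^2}4\int\Sigma_{ii}^2=\int(\partial_{ii}w)^2+\tfrac{16}3\int(\partial_iu)^4 .$$
Plancherel's theorem gives $\|\partial_{ik}w\|_2^2\le\|\partial_{ii}w\|_2\|\partial_{kk}w\|_2$, and the estimates follow. Finally, $\nabla u$, $\nabla w$ and $D^2w$ vanish a.e. on $\{w=0\}$.

(b) By (H) and homogeneity, $N^2|a^{\alpha/2}-b^{\alpha/2}|\le C|\Sigma^N_{ik}|$. Let $(u_n)$ be the periodic sequence of values of $c^{\alpha/4}$ along a lattice line. Put
$$p=u_{n+1}-u_n,\qquad q=u_n-u_{n-1},\qquad A=p^2+q^2,$$
$$y=u_n^2-u_{n-1}u_{n+1}=pq-u_n(p-q).$$
Thus $y$ is the quantity $a^{\alpha/2}-b^{\alpha/2}$ for $i=k$. Summation by parts gives $\sum u_n(p^3-q^3)=-\frac12\sum(p^4+q^4)$, and hence
$$2\sum y\,(p^2+pq+q^2)=\sum A\,(p+q)^2 .$$

If $p>0>q$, then $y\le pq$. If $q>0>p$, then $u_n\ge\max(|p|,q)$, so $y\ge|pq|$. In all cases, therefore, $A\le(p+q)^2+2|y|$. Since $0\le p^2+pq+q^2\le\frac32A$, we obtain $\sum A^2\le5\sum A|y|$, so $\|A\|_{\ell^2}\le5\|y\|_{\ell^2}$.

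The pure second differences are controlled by the identity $u_{n+1}^2-2u_n^2+u_{n-1}^2=(p+q)^2-2y$. Sum over the lines, and treat the mixed differences by Plancherel's theorem. ∎

**Lemma 6.** *Let either $\rho\in\mathcal P_N$ and $S=\mathcal S_N(\rho)$, or $\rho\in\mathcal P$, $N=\infty$ and $S=\mathcal S(\rho)$. Then, for $y\in\mathbb R^d$ and $\lambda\ge4$,*
$$\|u(\cdot+y)-u\|_4^4\le C\big(|y|+\tfrac1N\big)^4S,\qquad\int_{\{\rho>\lambda\}}\rho^\alpha\le C\lambda^{-4/d}S,\tag{6}$$
$$\int\rho^\alpha\le C(1+S)^\vartheta,\qquad \vartheta=\frac{\alpha}{\alpha+4/d}<1 .\tag{7}$$

*Proof.* The first bound follows from Lemma 5, by telescoping in the discrete case.

For the second, let $l=(4/\lambda)^{1/d}\le1$. Since $\rho$ has unit mass, $|\{\rho>\lambda/2\}|\le l^d/2$. So if $\rho(x)>\lambda$, then
$$u(x)-u(x+y)\ge(1-2^{-\alpha/4})\,u(x)$$
for at least half of all $y\in[0,l]^d$. Take fourth powers, average in $y$ and integrate in $x$. This gives $\int_{\{\rho>\lambda\}}\rho^\alpha\le C(l+1/N)^4S$. The set $\{\rho>\lambda\}$ is empty unless $\lambda<N^d$, and in that case $1/N\le l$.

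The choice $\lambda=4(1+S)^{1/(\alpha+4/d)}$ gives (7). ∎

In particular, a curve in $\mathcal P$ satisfies $\int_0^T\mathcal S<\infty$ if and only if $w\in L^2(0,T;H^2)$.

## 3. The chain rule

In this section $(\rho,j)\in\mathrm{CE}$ and $\mathcal D(\rho,j)<\infty$. Thus $j=wV$ with $V\in L^2(Q)$, and
$$v\in L^1(Q),\qquad g:=|\nabla u|^4+|D^2w|^2\in L^1(Q).$$
We will use the following fact twice. It follows by testing with bounded functions, because $w\in L^2(Q)$.

**(W)** If $A_n\rightharpoonup A$ in $L^2(Q)$ and $wA_n$ is bounded in $L^2(Q)$, then $wA_n\rightharpoonup wA$ in $L^2(Q)$.

**Proposition 7 (renormalization).** *Let $G$ be smooth on $[0,\infty)$ with $G'\in C_c^\infty((0,\infty))$. Let $F'(r)=G(r^\alpha)$ and $\psi\in C^\infty(\mathbb T^d)$. Then, for all $t_0\le t_1$,*
$$\Big[\int\psi F(\rho)\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int V:wD^2\big(\psi\,G(v)\big).\tag{8}$$

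*Proof.* By linearity we may assume $G'\ge0$ and $\psi\ge0$. By restriction we may assume $[t_0,t_1]=[0,T]$. Passing to the reversed curve $(\rho(T-t),-j(T-t))$ changes the sign of both sides of (8). It therefore suffices to prove "$\ge$". Fix $M$ with $\operatorname{supp}G'\subset(0,M)$.

**Step 1: time regularization.** Fix a smooth function $z_0>0$ on $\mathbb T^d$. Extend $v$ by $z_0$ for $t<0$, and extend $u,w,g$ accordingly. Let $g_0$ be the value of $g$ for $t<0$. For $0<h\le1$ define
$$f^h(t)=\frac1h\int_{-\infty}^te^{-(t-s)/h}f(s)\,ds,\qquad\text{so that}\qquad h\,\partial_tf^h=f-f^h .$$
Put $z=v^h$ and $\xi=\psi\,G(z)$. Note that $z(0)=z_0$.

We have $\nabla v=4u^3\nabla u$ and $D^2v=2w(D^2w+4\nabla u\otimes\nabla u)$. Hence $v\in L^1(0,T;W^{2,1})$, with $|\nabla v|\le4v^{3/4}g^{1/4}$ and $|D^2v|\le10\,v^{1/2}g^{1/2}$. By Hölder's inequality in time,
$$|\nabla z|\le4z^{3/4}(g^h)^{1/4},\qquad|D^2z|\le10\,z^{1/2}(g^h)^{1/2}.$$
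The Sobolev chain and product rules now give
$$|\nabla\xi|^4+|D^2\xi|^2\le C\big(1+\mathbf 1_{\{z<M\}}\,g^h\big),\tag{9}$$
with $C$ independent of $h$.

**Step 2: the weighted estimate.** The function $v$ may be large where $z<M$. To control this, let $Y=(M-z)_+$. For a.e. $x$, both $Y$ and $g^h$ are absolutely continuous in $t$, and
$$h\,\partial_t(Yg^h)=\mathbf 1_{\{z<M\}}(z-v)g^h+Y(g-g^h)\le M(g^h+g)-v\,\mathbf 1_{\{z<M\}}\,g^h .$$
Integrate in time. Using $Yg^h\ge0$ and $\int_0^Tg^h\le\int_0^Tg+hg_0$, we get
$$\int_0^Tv\,\mathbf 1_{\{z<M\}}\,g^h\,dt\le2M\Big(\int_0^Tg\,dt+hg_0\Big).\tag{10}$$
Together with (9), this yields
$$\sup_{0<h\le1}\iint_Q(1+v)\big(|\nabla\xi|^4+|D^2\xi|^2\big)<\infty .\tag{11}$$

**Step 3: a commutator bound.** Fix $h$. We claim that $wD^2\xi_\varepsilon\rightharpoonup wD^2\xi$ in $L^2(Q)$ as $\varepsilon\downarrow0$.

The function $\xi$ is bounded, and $|\nabla w|^2|\nabla\xi|^2\le2|\nabla u|^4+2v|\nabla\xi|^4$. So (11) implies that $D^2(w\xi)$ and $\nabla(\xi\nabla w)$ belong to $L^2(Q)$. Write
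$$w(x)=w(x-y)+y\cdot\nabla w(x-y)+R_y(x),\qquad\|R_y\|_{L^2(Q)}\le|y|^2\|D^2w\|_{L^2(Q)} .$$
Since $\int y_iD^2\phi_\varepsilon(y)\,dy=0$ for every $i$,
$$wD^2\xi_\varepsilon=\big(D^2(w\xi)\big)_\varepsilon+\int D^2\phi_\varepsilon(y)\Big\{y\cdot\big[(\xi\nabla w)(x-y)-(\xi\nabla w)(x)\big]+R_y(x)\,\xi(x-y)\Big\}dy .$$
The expression in braces has $L^2(Q)$ norm at most $C|y|^2$, and $\int|y|^2|D^2\phi_\varepsilon|$ does not depend on $\varepsilon$. Thus $wD^2\xi_\varepsilon$ is bounded in $L^2(Q)$, and (W) proves the claim.

**Step 4: testing the equation.** The function $\rho_\varepsilon$ is bounded, and $\partial_t\rho_\varepsilon=D^2:j_\varepsilon\in L^1(Q)$. Also $\partial_t\xi=\psi\,G'(z)(v-z)/h\in L^1(Q)$. Hence
$$\Big[\int\rho_\varepsilon\xi\Big]_0^T=\iint\rho_\varepsilon\,\partial_t\xi+\iint V:wD^2\xi_\varepsilon .$$
For fixed $h$, we have $\partial_t\xi\ge-K$ for a constant $K$. Apply Fatou's lemma to $\rho_\varepsilon(\partial_t\xi+K)$, and use $\int\rho_\varepsilon=1$ and Step 3. This gives
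$$\Big[\int\rho\,\xi\Big]_0^T\ge\iint\rho\,\partial_t\xi+\iint V:wD^2\xi .$$

Let $B(z)=z^{1/\alpha}G(z)-F(z^{1/\alpha})$. Then $B'(z)=z^{1/\alpha}G'(z)$, so $B$ is bounded. Because $(\rho-z^{1/\alpha})(v-z)\ge0$, we have $\rho\,\partial_t\xi\ge\psi\,\partial_tB(z)$. Because $F$ is convex, we have $rG(z)-B(z)\le F(r)$, with equality at $z=r^\alpha$. It follows that
$$\iint V:wD^2\xi\le\int\psi F(\rho(T))-\int\psi\big(\rho(0)G(z_0)-B(z_0)\big).\tag{12}$$

**Step 5: passage to the limit.** As $h\downarrow0$, we have $z\to v$ in $L^1(Q)$, and so $\xi\to\psi G(v)$ in $L^1(Q)$. By (11) and (W), the left side of (12) converges to the right side of (8).

Now let $z_0\to\rho(0)^\alpha$ a.e. through smooth positive functions. Since $G$ and $B$ are bounded, the last integral in (12) converges to $\int\psi F(\rho(0))$. ∎

**Corollary 8.** *Let $\theta\in C^\infty(\mathbb R)$ be nondecreasing, with $\theta(0)=0$ and with $\theta',\theta''$ bounded. Let $F(r)=\int_1^r\theta(\log y)\,dy\ge0$. Then, as an identity in $[0,\infty]$,*
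$$\int F(\rho(t_1))=\int F(\rho(t_0))+\int_{t_0}^{t_1}\!\!\int_{\{\rho>0\}}V:\Big(-\theta'(\log\rho)\,\Sigma+\tfrac{16}{\alpha^2}\theta''(\log\rho)\,\nabla u\otimes\nabla u\Big).$$

*Proof.* If $\theta'$ has compact support, this is (8) with $\psi=1$ and $G(v)=\theta(\alpha^{-1}\log v)$. In general, define $\theta_n$ by $\theta_n(0)=0$ and $\theta_n'=\theta'\chi(\cdot/n)$. The corresponding functions $F_n$ increase to $F$. The space-time integrals converge by dominated convergence, since $V$, $\Sigma$ and $|\nabla u|^2$ lie in $L^2(Q)$. ∎

**Proof of Theorem 1.** The choice $\theta(l)=l$ gives $F=\eta$, which is the chain rule. If $\mathcal E(\rho(0))<\infty$, each of the three listed properties implies $\mathcal D<\infty$. The chain rule then gives
$$\mathcal E(\rho(t_1))-\mathcal E(\rho(t_0))+\int_{t_0}^{t_1}(\mathcal R+\mathcal S)=\tfrac12\int_{t_0}^{t_1}\!\!\int|V-\Sigma|^2 .$$
So the EDI and the EDB are each equivalent to $V=\Sigma$. Since $V$ and $\Sigma$ vanish on $\{w=0\}$, this is equivalent to $j=w\Sigma$. ∎

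## 4. The discrete-to-continuum limit

Part (a) of the next lemma follows the one-dimensional argument of [MSS].

**Lemma 9.** *(a) For each initial value in $\mathcal P_N$, the rate equation has a global $C^1$ solution in $\mathcal P_N$. For $t>0$, every such solution is positive and satisfies $-\frac d{dt}\mathcal E(c)=\mathcal R_N+\mathcal S_N$.*

*(b) Every $(c,J)\in\mathrm{CE}_N$ satisfies $\mathcal E(c(t))\le\mathcal E(c(0))+\mathcal D_N(c,J)$.*

*Proof.* (a) If $c$ vanishes in a cell, no reaction consumes that species, so $\dot c\ge0$ there. If moreover $c$ is positive in an adjacent cell, the reaction with $i=k$ centred at that neighbour gives $\dot c>0$.

Apply Peano's theorem to the continuous vector field evaluated at $\max(c,0)$. The solution stays nonnegative and conserves mass, so it is global. If it had a zero at some time $t>0$, some vanishing cell would have a positive neighbour. Then $\dot c>0$ in that cell, which contradicts nonnegativity just before $t$.

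Finally, let $\xi=-(D_N^2\log c)_{ik}=2N^2\log(a/b)$. Then
$$N^4m\,\mathsf C^*(\xi/N^2)=\tfrac12(\Sigma^N_{ik})^2,\qquad N^2m\,(\mathsf C^*)'(\xi/N^2)=N^2\sigma(a,b)(a^2-b^2).\tag{13}$$
So $\xi$ attains the supremum in (5), which gives the entropy identity.

(b) Assume $\mathcal D_N<\infty$. Then $J_{ik}=0$ a.e. where $m_{ik}=0$. For $0<\delta\le1$,
$$\frac d{dt}\int\eta(c+\delta)=\int J:\xi^\delta,\qquad\xi^\delta=D_N^2\log(c+\delta).$$
Let $\kappa=\min(\alpha,1)$. Since $c\le N^d$, where $m>0$ we have
$$m\le C_N\min(a,b)^\kappa,\qquad \mathsf C^*(\kappa\xi^\delta_{ik}/N^2)\le C_N\min(a,b)^{-\kappa}.$$
Hence (5) gives the integrable bound $\kappa|J_{ik}\xi^\delta_{ik}|\le r_{ik}+C_N'$, uniformly in $\delta$. Let $\delta\downarrow0$ by dominated convergence. By (5) and (13), the limiting integrand is at most $\sum r_{ik}+\frac12|\Sigma^N|^2$. ∎

**Proof of Theorem 2.** By Lemma 9(b), $\mathcal E(c^N(t))$ is bounded uniformly in $N$ and $t$. By its power series, $N^4\mathsf C^*(\xi/N^2)$ is at most $\mathsf C^*(\xi)$ and converges locally uniformly to $\xi^2/2$.

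**Step 1: weak compactness.** Integrating the tail bound (6) in time shows that $(c^N)^\alpha$ is uniformly integrable on $Q$. The same then holds for $m^N_{ik}\le C\max(a,b)^\alpha$. By (5),
$$|J^N_{ik}|\le K^{-1}\big(r^N_{ik}+\mathsf C^*(K)\,m^N_{ik}\big)\qquad\text{for every }K>0 .$$
So $J^N$ is uniformly integrable. Pass to a subsequence along which $J^N\rightharpoonup j$ in $L^1(Q)$ and $c^N(0)$ converges weakly in $L^1$.

For smooth $\psi$, we have $D_N^2\psi\to D^2\psi$ uniformly. Thus (3) and the entropy bound give a curve $\rho$ with $(\rho,j)\in\mathrm{CE}$ and
$$c^N(t_N)\rightharpoonup\rho(t)\ \text{ in }L^1\qquad\text{whenever }t_N\to t .\tag{14}$$
The liminf inequality for $\mathcal E$ follows from weak lower semicontinuity.

**Step 2: strong compactness.** For $\lambda,\delta>0$ and $r,s\ge0$,
$$|\min(r,\lambda)-\min(s,\lambda)|\le\delta+C_{\lambda,\delta}|r^{\alpha/4}-s^{\alpha/4}| .$$
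The translation bound in (6) therefore gives
$$\|c^N-c^N_\varepsilon\|_{L^1(Q)}\le2\iint(c^N-\lambda)_++T\delta+C'_{\lambda,\delta}\big(\varepsilon+\tfrac1N\big).$$
By the entropy bound, the first term tends to $0$ as $\lambda\to\infty$, uniformly in $N$. For fixed $\varepsilon$, (14) gives $c^N_\varepsilon\to\rho_\varepsilon$ pointwise and boundedly. Hence $c^N\to\rho$ in $L^1(Q)$, and the shifts $\tau_ic^N$ and $\tau_i\tau_kc^N$ have the same limit.

By Vitali's theorem, $w^N:=(c^N)^{\alpha/2}\to w$ in $L^2(Q)$. Likewise, let $p\in\{1,2\}$, and let $f$ be continuous on $[0,\infty)^2$ and homogeneous of degree $\alpha/p$. Then
$$f(a^N_{ik},b^N_{ik})\to f(1,1)\,\rho^{\alpha/p}\quad\text{in }L^p(Q).\tag{15}$$

**Step 3: the slope.** By Lemma 5(b), $w\in L^2(0,T;H^2)$ and $D_N^2w^N\rightharpoonup D^2w$ in $L^2(Q)$. Moreover,
$$\iint|\nabla_i^Nw^N|^2=-\iint\tau_iw^N\,(D_N^2w^N)_{ii}\to\iint|\partial_iw|^2,$$
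so $\nabla^Nw^N\to\nabla w$ strongly in $L^2(Q)$. A direct expansion and (2) now give
$$N^2(a_{ik}^\alpha-b_{ik}^\alpha)=\nabla_i^Nw^N\,\nabla_k^Nw^N-w^N(D_N^2w^N)_{ik}\ \rightharpoonup\ \tfrac\alpha2\,w\Sigma_{ik}\quad\text{in }L^1(Q).$$
The left side equals $f(a,b)\Sigma^N_{ik}$, where
$$f(a,b)=\frac{a^\alpha-b^\alpha}{2\sqrt{\sigma(a,b)}\,(a-b)} .$$
This function extends continuously to $[0,\infty)^2$, is homogeneous of degree $\alpha/2$, and has $f(1,1)=\alpha/2$. By (15), every weak $L^2$ limit point $\tilde\Sigma$ of $\Sigma^N$ satisfies
$$w\tilde\Sigma=w\Sigma .\tag{16}$$
Since $\Sigma=0$ on $\{w=0\}$, we have $|\Sigma|\le|\tilde\Sigma|$ a.e. This proves the liminf inequality for $\mathcal S_N$.

**Step 4: the action.** By (15), $m^N_{ik}\to v$ in $L^1(Q)$. For every bounded matrix field $\xi$, (5) therefore gives
$$\liminf\int_0^t\mathcal R_N\ge\int_0^t\!\!\int\big(j:\xi-\tfrac12v|\xi|^2\big).$$
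The supremum of the right side over $\xi$ is $\int_0^t\mathcal R$. This completes (a).

**Step 5: solutions.** For solutions, Lemma 9(a) gives $\mathcal D_N\le\mathcal E(c^N(0))$. Equation (4) can be written as
$$J^N_{ik}=\tfrac12\sqrt{\sigma(a,b)}\,(a+b)\,\Sigma^N_{ik}.\tag{17}$$
By (15), the prefactor converges to $w$ in $L^2(Q)$. So $j=w\Sigma$ by (16), and Theorem 1 gives the EDB. This proves (b).

**Step 6: strong convergence.** Under the assumption of (c), for every $t$,
$$\mathcal E(c^N(t))+\int_0^t\mathcal R_N+\int_0^t\mathcal S_N=\mathcal E(c^N(0))\to\mathcal E(\rho(t))+\int_0^t\mathcal R+\int_0^t\mathcal S .$$
By (a), each of the three terms converges separately. In particular $\|\Sigma^N\|_{L^2(Q)}\to\|\Sigma\|_{L^2(Q)}$. Together with (16), this forces $\tilde\Sigma=\Sigma$ and $\Sigma^N\to\Sigma$ strongly. Then (17) gives $J^N\to j$ in $L^1(Q)$.

The functions $t\mapsto\mathcal E(c^N(t))$ are monotone and converge pointwise to a continuous function, so they converge uniformly. For $f_1,f_2\in\mathcal P$ of finite entropy, Pinsker's inequality gives
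$$\tfrac18\|f_1-f_2\|_1^2\le\tfrac12\mathcal E(f_1)+\tfrac12\mathcal E(f_2)-\mathcal E\big(\tfrac{f_1+f_2}2\big).$$
Hence weak convergence together with convergence of the entropy implies convergence in $L^1$. If $t_N\to t$, this applies to $c^N(t_N)$ by (14), and also to $\rho(t_N)$. Both sequences converge to $\rho(t)$ in $L^1$, which proves (c).

For the existence statement, let $c^N(0)$ be the cell averages of $\rho_0$. Their entropies are at most $\mathcal E(\rho_0)$ by Jensen's inequality. Apply (b) with a diagonal argument in $T$. ∎

## 5. Proof of Theorem 3

**(a)** By (6), every $c\in\mathcal P_N$ satisfies
$$|\{c>\lambda\}|\le C\lambda^{-1-\gamma}\mathcal S_N(c)\qquad\text{for }\lambda\ge4 .\tag{18}$$
For $\Lambda\ge4$, it follows that
$$\mathcal E(c)\le\log\Lambda+\int_\Lambda^\infty\Big(1+\log\frac\lambda\Lambda\Big)|\{c>\lambda\}|\,d\lambda\le\log\Lambda+C\Lambda^{-\gamma}\mathcal S_N .$$
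The choice $\Lambda=4(1+\mathcal S_N)^{1/\gamma}$ gives $e^{\gamma\mathcal E}\le C_0(1+\mathcal S_N)$. Along a solution, $y=e^{-\gamma\mathcal E}$ therefore satisfies
$$y'\ge\gamma\, y\,\mathcal S_N\ge\gamma(C_0^{-1}-y).$$
Hence $y(t)\ge(1-e^{-\gamma t})/C_0$, which is the claimed entropy bound.

Theorem 2(a),(b) and a diagonal argument now give a limit $\rho$ on $(0,\infty)$. By (18), $c^N$ is bounded in $L^{1+\gamma/2}_{\rm loc}((0,\infty)\times\mathbb T^d)$. Hence $\mathcal E(c^N)\to\mathcal E(\rho)$ in $L^1_{\rm loc}(0,\infty)$. These functions of time are monotone, and the limit is continuous by Theorem 1. So they converge at every $t>0$, and Theorem 2(c) applies from every positive initial time.

It remains to identify the initial value. By (17) and (7), $\|J^N\|_1\le C(1+\mathcal S_N)^\beta$ with $\beta=(1+\vartheta)/2<1$. For $t\le1$, Hölder's inequality and the entropy bound give
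$$\int_t^{2t}\|J^N\|_1\le Ct^{1-\beta}\big(t+\mathcal E(c^N(t))\big)^\beta\le Ct^{(1-\beta)/2}.$$
Summing over dyadic intervals yields $\int_0^t\|J^N\|_1\le Ct^{(1-\beta)/2}$, uniformly in $N$. By (3), $\rho(t)\rightharpoonup\mu_0$ as $t\downarrow0$.

**(b)** Here $d\ge5$ and $\frac\alpha2+\frac12+\frac2d\le1$. Also $\int_0^\infty\mathcal S_N\le\mathcal E(c^N(0))=d\log N$.

By conservation of mass, the prefactor in (17) is bounded in $L^{2/\alpha}(\mathbb T^d)$. Each entry of $D_N^2\psi$ is an average of translates of the same entry of $D^2\psi$. So (3) and Hölder's inequality give
$$\Big|\int\psi\,\big(c^N(t)-c^N(0)\big)\Big|\le C\sqrt{t\log N}\;\|D^2\psi\|_{d/2}.$$
Choose a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$. For large $N$, put
$$\psi_N(x)=\zeta\Big(\frac{\log(1/|x|)}{\log N}\Big).$$
Then $\psi_N=1$ for $|x|\le N^{-1/2}$ and $\psi_N=0$ for $|x|\ge N^{-1/4}$. In between, $|D^2\psi_N|\le C|x|^{-2}/\log N$. Hence $\|D^2\psi_N\|_{d/2}\le C(\log N)^{2/d-1}$, and
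$$1-\int\psi_Nc^N(t)\le C\sqrt t\,(\log N)^{2/d-1/2}\to0 .$$
Thus $c^N(t)\rightharpoonup\delta_0$. ∎

## 6. Proof of Theorem 4

### 6.1 Weak–strong stability

We use the relative entropy method. Put $f=\rho/\bar\rho$, $\omega=f^{\alpha/2}\in L^2(0,T;H^2)$ and $A=D^2\log\bar\rho$. Then $\mathcal H=\int\bar\rho\,\eta(f)$. Apply Theorem 1, and test the continuity equation with $\log\bar\rho$. This shows that $\mathcal H$ is absolutely continuous and
$$\mathcal H'=-\int\Sigma:(\Sigma+wA)-\int f\,\partial_t\bar\rho .$$
The product rule gives $\Sigma+wA=\bar\rho^{\alpha/2}\Sigma(f)$. So the first term equals
$$-\int\bar\rho^\alpha|\Sigma(f)|^2+\int\bar\rho^\alpha A:\omega\Sigma(f).$$
Now apply (2) to $f$. Using $D^2:(\bar\rho^\alpha A)=-\partial_t\bar\rho$ and $\int\partial_t\bar\rho=0$, we obtain
$$\mathcal H'=-\int\bar\rho^\alpha|\Sigma(f)|^2+\frac4\alpha\int\bar\rho^\alpha A:\nabla\omega\otimes\nabla\omega+\int\partial_t\bar\rho\,\Big(\frac{f^\alpha-1}\alpha-f+1\Big).$$
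Since $\|\nabla\omega\|_2^2\le\|\omega-1\|_2\|\Delta\omega\|_2$, Lemma 5 and Young's inequality give, for some $c_0>0$,
$$\mathcal H'\le-c_0\,\mathcal S(f)+C\int\Phi(f),\qquad\Phi(r)=(r^{\alpha/2}-1)^2+\Big|\frac{r^\alpha-1}\alpha-r+1\Big| .$$

The function $\Phi$ vanishes to second order at $1$. So, for $\lambda\ge4$,
$$\Phi(r)\le C_\lambda\,\eta(r)+Cr^\alpha\mathbf 1_{\{r>\lambda\}},$$
with $C$ independent of $\lambda$. The norm $\|f\|_1$ is bounded above and below in terms of $\bar\rho$. Applying (6) to $f/\|f\|_1$ therefore gives $\int_{\{f>\lambda\}}f^\alpha\le C\lambda^{-4/d}\mathcal S(f)$ for large $\lambda$.

Fix $\lambda$ so large that this term is absorbed by $c_0\mathcal S(f)$. Then $\mathcal H'\le C\mathcal H$, and Gronwall's lemma proves (a). ∎

### 6.2 The case $\alpha=1$

The monotonicity used in Step 3 below is that of [F, MaSS]. The new point is that Section 3 supplies the required regularity, and the equation for $w=\sqrt\rho$, for every weak solution.

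On $\{w>0\}$, put
$$\ell=\log w,\quad p=\frac{\nabla w}w,\quad H=\frac{D^2w}w-p\otimes p,\quad q=|p|^2,\quad \Theta=\operatorname{tr}H,\quad X=Hp\cdot p .$$
Integrals involving these quantities are taken over $\{w>0\}$. We have $V=\Sigma=-2wH$ and $4\nabla u\otimes\nabla u=w\,p\otimes p$. In particular, $w^2(|H|^2+q^2)\in L^1(Q)$.

**Step 1: $w(|H|^2+q^2)\in L^1(Q)$.** We use systematic integration by parts, in the spirit of [JM1]. Let $\nu=\nu(\ell)$ be smooth with $|\nu|+|\nu'|\le Ce^{2\ell}$. Then, for a.e. $t$,
$$\int\big[\nu\,(2X+q\Theta)+\nu'q^2\big]=0,\qquad\int\big[\nu\,(\Theta^2-|H|^2)+\nu'(q\Theta-X)\big]=0 .\tag{19}$$
For smooth $\ell$, the integrands are the divergences of $\nu qp$ and $\nu(\Theta p-Hp)$. By mollification, (19) holds for $\ell\in H^2\cap W^{1,4}\cap L^\infty$. If $\nu$ has compact support, we can replace our $\ell$ by a smooth two-sided truncation, which lies in this class. For general $\nu$, use $\nu\chi(\cdot/n)$ and dominated convergence.

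Fix $n$. Let $s:\mathbb R\to[1,2]$ be smooth, with $s=1$ on $[-n,\infty)$ and $s=2$ near $-\infty$. We may take $\|s'\|_\infty$ as small as we wish. Define $\mu$ by $\mu'=s\mu$ and $\mu(\ell)=e^\ell$ for $\ell\ge-n$. Then $\mu\le e^\ell$, and $\mu e^{-2\ell}$ is bounded.

Let $\Gamma(\ell)=\int_\ell^\infty\mu(y)e^{-2y}dy$, so that $0\le\Gamma\le e^{-\ell}$. Let $\Psi(r)=\int_0^r\Gamma(\frac12\log y)\,dy$, so that $0\le\Psi(r)\le2\sqrt r$. Apply Corollary 8 with $\theta(l)=\Gamma(0)-\Gamma(l/2)$, and use conservation of mass:
$$\iint\mu\big(|H|^2+(s-2)X\big)=\tfrac12\Big[\int\Psi(\rho)\Big]_0^T\le1 .\tag{20}$$

We now bound the left side of (20) from below. The first identity in (19), with $\nu=\mu$, gives $\int\mu q^2\le(2+\sqrt d)\int\mu q|H|$. Hence
$$\int\mu q^2\le(2+\sqrt d)^2\int\mu|H|^2 .\tag{21}$$
For $0<\delta\le\frac12$, put
$$\lambda=(1-\delta)\frac{2-s}s,\qquad\kappa=\delta\,\frac{2-s}2,\qquad L=\Theta+sq .$$
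To the left side of (20), add the first identity in (19) with $\nu=(\lambda s+\kappa)\mu$ and the second with $\nu=\lambda\mu$. Since $s-2+\lambda s+2\kappa=0$, the integrand becomes
$$\mu\big[(1-\lambda)|H|^2+\lambda L^2+\kappa qL+\mathrm{Err}\big],\qquad|\mathrm{Err}|\le C_d\|s'\|_\infty(|H|^2+q^2).$$
Here $1-\lambda\ge\delta$, and
$$\lambda L^2+\kappa qL\ge(2-s)\big(\tfrac14L^2+\tfrac\delta2qL\big)\ge-\delta^2q^2 .$$
Choose first $\delta$ and then $\|s'\|_\infty$ small, depending only on $d$. By (20) and (21), $\iint\mu(|H|^2+q^2)\le C_d$. Since $\mu=w$ on $\{\ell\ge-n\}$, letting $n\to\infty$ proves the claim.

**Step 2: the equation for $w$.** For smooth $w$ and $\varphi$, integration by parts gives
$$\int(wD^2w-\nabla w\otimes\nabla w):D^2\varphi=\int\Delta w\,\big(\Delta(w\varphi)-\varphi\Delta w\big).$$
By mollification, this extends to $w,\varphi\in H^2\cap W^{1,4}\cap L^\infty$.

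Let $\beta(0)=0$ and $\beta'(y)=\chi(n^{-1}\log y)$. Take $\varphi=\psi\beta'(w)/w$ with $\psi$ smooth. The identity applies to our $w$, because we may truncate $w$ smoothly above the support of $\beta'$. Combining it with (2) and with (8) for $F(r)=\beta(\sqrt r)$ gives
$$\Big[\int\psi\beta(w)\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int\Big(\psi\,\beta'(w)\,k-\Delta w\,\Delta\big(\psi\beta'(w)\big)\Big),\qquad k:=\frac{(\Delta w)^2}w\mathbf 1_{\{w>0\}} .$$
By Step 1, $k=w(\Theta+q)^2\in L^1(Q)$. Since $|w\beta''|+|w^2\beta'''|\le C/n$, the terms containing $\beta''$ or $\beta'''$ are bounded by $\frac Cn\,w(1+|H|^2+q^2)$. Also $\Delta w=0$ a.e. on $\{w=0\}$. Letting $n\to\infty$, we obtain
$$\partial_tw+\Delta^2w=k,$$
in time-integrated weak form on every interval $[t_0,t_1]$.

**Step 3: contraction.** Since $|\Delta w|=\sqrt{kw}$, the Cauchy–Schwarz inequality gives $(\Delta w_\varepsilon)^2\le k_\varepsilon w_\varepsilon$. The same holds for $\tilde w=\sqrt{\tilde\rho}$. Therefore
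$$\frac d{dt}\int w_\varepsilon\tilde w_\varepsilon=\int\big(k_\varepsilon\tilde w_\varepsilon+\tilde k_\varepsilon w_\varepsilon-2\Delta w_\varepsilon\,\Delta\tilde w_\varepsilon\big)\ge0 .$$
Letting $\varepsilon\downarrow0$ shows that $\int w\tilde w$ is nondecreasing. Since $\|w-\tilde w\|_2^2=2-2\int w\tilde w$, part (b) follows. ∎
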